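\documentclass[preprint,12pt,nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\sx}{\mathsf x}
\newcommand{\sz}{\mathsf z}
\newcommand{\sA}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\begin{document}
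\begin{frontmatter}
\title{Strange attractors and arbitrary dynamics for the viscous vector Burgers equation in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the unforced viscous vector Burgers equation outside an obstacle in $\R^n$, $n\ge3$, with constant normal velocity on the boundary and a radial far field. For a ball, the stationary wave with positive far field is known to be stable under small nonradial perturbations. We prove that the shape of the obstacle alone can produce any finite-dimensional dynamics. Given a vector field on a closed manifold and a sufficiently large Reynolds number, we modify the ball in a region whose size is proportional to the viscosity, keeping the boundary condition and the far field. The new problem has an invariant manifold that attracts an open set of initial data and carries the given flow, up to a time scaling and an arbitrarily small $C^1$ error. Stable time-periodic solutions, any finite number of stable steady states, and hyperbolic strange attractors all occur. For every nonzero boundary speed, far-field value and viscosity, we also construct an obstacle for which an open set of solutions has no large-time limit.
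\end{abstract}
\end{frontmatter}

\section{Introduction and main results}\label{sec:intro}

\subsection{Background and relation to previous work}
This paper concerns the large-time behavior of the system
\[
 u_t+(u\cdot\nabla)u=\mu\Delta u,\qquad u(t,x)\in\R^n,\quad \mu>0,
\]
in an exterior domain. Burgers~\cite{Burgers} proposed the equation as a model of turbulence, but its well-understood forms are not chaotic. In one dimension, and for gradient fields, it is linearized by the transformation of Hopf and Cole~\cite{Hopf,Cole}. Scalar Dirichlet problems and the forced one-dimensional equation have a single attracting state or trajectory~\cite{HillSuli,KZ}. Little is known about rotational solutions; see~\cite{BecKhanin,BGN}. They cannot be avoided in a boundary value problem, because the Dirichlet condition creates vorticity.

Outside a ball, radial solutions were studied by Hashimoto~\cite{H14}, Hashimoto and Matsumura~\cite{HM}, Yang, Zhao and Zhao~\cite{YZZ}, and Zhao and Zhao~\cite{ZZ}. They converge to wave patterns selected by the boundary and far-field values. Stability of the radial stationary waves under small nonradial perturbations was proved by Hashimoto~\cite{H20} for small waves with zero far field, and by Zhao~\cite{Zpos,Zneg} for positive and negative far fields. Zhao's proofs use the fact that the linearization at a gradient flow is conjugate to a nonnegative Witten Laplacian.

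These results remove the symmetry of the initial data but keep that of the domain. The remaining question is whether convergence to a stationary wave is a property of the equation and its boundary condition, or a property of the ball. We show that it fails for other obstacles, and that no structurally stable finite-dimensional dynamics is excluded. To our knowledge, no stable periodic orbit or chaotic attractor was known for the viscous Burgers system with time-independent data.

The realization of prescribed vector fields in parabolic equations goes back to Pol\'a\v cik~\cite{Pol}; see also~\cite{DP}. Vakulenko obtained such results for reaction--diffusion systems~\cite{V97} and for a Boussinesq model with heat sources~\cite{V21}. Torres de Lizaur~\cite{TdL} treated the Euler equations on manifolds of high dimension, and a chaotic invariant set for a forced planar Navier--Stokes flow was recently found in~\cite{NSchaos}. In these works a nonlinearity, a source or a metric can be chosen. Here the equation has no force and no adjustable coefficient, and the boundary speed is a given constant. Only the obstacle is chosen.

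\subsection{The exterior problem for a general obstacle}
An \emph{obstacle} is a compact set $\cO\subset\R^n$ with smooth boundary and connected complement $\Omega$. Let $\nu$ be the unit normal on $\partial\cO$ that points into $\Omega$, and put $r=|x|$, $\omega=x/r$. For constants $v_\pm$ we consider
\begin{equation}\label{eq:pde}
 \begin{cases}
 u_t+(u\cdot\nabla)u=\mu\Delta u,&t>0,\ x\in\Omega,\\
 u=v_-\nu,&t>0,\ x\in\partial\cO,\\
 u-v_+\omega\to0,&r\to\infty,\\
 u(0)=u_0.
 \end{cases}
\end{equation}
The set $\mathcal D$ of admissible data consists of the fields $u_0\in C(\overline\Omega;\R^n)$ that satisfy the second and third conditions. It carries the supremum distance.

For $\cO=\overline B_{r_0}$ this is the problem of the papers cited above. If $v_+=b>0$ and $v_-=\phi_+(r_0)$, it has the stationary solution
\[
 w_+=\phi_+(r)\omega,\qquad
 \phi_+(r)=b\,\frac{K_{n/2}(br/2\mu)}{K_{n/2-1}(br/2\mu)},
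\]
where $K_\alpha$ is the modified Bessel function. This is the wave shown to be stable in~\cite{Zpos}. The only facts about it that we need are those of~\cite[Lemma~2.1]{Zpos}: for $n\ge3$,
\begin{equation}\label{eq:phi}
 \phi_+(\infty)=b,\qquad 0<-\phi_+'(r)\le 2(n-2)\mu r^{-2}.
\end{equation}

\subsection{Main results}
Throughout, $\cM\subset\R^d$ is a smooth compact manifold without boundary, of any dimension, and $X$ is a smooth vector field on $\cM$ with flow $\Phi^s$.

\begin{theorem}[Arbitrary dynamics with positive far field]\label{thm:main}
Let $n\ge3$ and $\varepsilon>0$. There is $R_*=R_*(n,\cM,X,\varepsilon)$ with the following property. Suppose that
\[
 br_0/\mu\ge R_*,\qquad v_+=b,\qquad v_-=\phi_+(r_0).
\]
Then there is an obstacle $\cO$, diffeomorphic to a closed ball, which coincides with $\overline B_{r_0}$ outside a ball $B^*$ of radius $R_*\mu/b$. For this obstacle there are $T>0$, a $C^1$ vector field $\tilde X$ on $\cM$ with flow $\tilde\Phi^s$ and
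\[
 \|\tilde X-X\|_{C^1}<\varepsilon,
\]
and a map $\cI:\cM\to C_b(\overline\Omega;\R^n)$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] For each $R\ge r_0$, $\cI$ defines a $C^1$ embedding of $\cM$ into $C(\overline\Omega\cap\overline B_R;\R^n)$. Moreover $|\cI(p)-w_+|\le\varepsilon b$ in $\Omega\setminus B^*$.
\item[\rm(ii)] For each $p\in\cM$, the field $u_p(t)=\cI(\tilde\Phi^{t/T}p)$ is bounded and smooth, and satisfies the equation and the boundary condition for all $t\in\R$.
\item[\rm(iii)] There are a nonempty open set $\cV\subset\mathcal D$ and a continuous surjection $\mathcal P:\cV\to\cM$ such that, for $u_0\in\cV$, the solution of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:attraction}
 \|u(t)-u_{\mathcal P(u_0)}(t)\|_{L^\infty(\Omega\cap B_R)}\le C_Re^{-t/T},
 \qquad t\ge0,\ R\ge r_0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Oscillation, multistability and chaos]\label{cor:main}
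Let $n\ge3$, $v_+=b$ and $v_-=\phi_+(r_0)$. For large $br_0/\mu$, each of the following occurs for a suitable obstacle as in Theorem~\ref{thm:main}, with attraction understood locally uniformly in $x$.
\begin{enumerate}
\item[\rm(a)] A nonstationary time-periodic solution attracts an open set of data.
\item[\rm(b)] There are $k$ distinct stationary solutions, each attracting an open set of data. Here $k$ is any prescribed integer.
\item[\rm(c)] An open set of data is attracted to a compact invariant set on which the flow is a transitive Anosov flow. This set has positive topological entropy and contains infinitely many periodic solutions.
\end{enumerate}
\end{corollary}

The second theorem has a weaker conclusion, but it places no restriction on the Reynolds number or on the far field.

\begin{theorem}[Nonconvergence for all parameter values]\label{thm:all}
Let $n\ge3$, $\mu,r_0,\varepsilon>0$, $v_-\ne0$ and $v_+\in\R$. There are an obstacle $\cO\supset\overline B_{r_0}$, diffeomorphic to a closed ball and with $|\cO\setminus B_{r_0}|<\varepsilon$, a time $T>0$, a nonempty open set $\cV\subset\mathcal D$, and an $\cM$-valued observable $p(u)$ with the following properties. The observable is a continuous function of finitely many integrals of $u$ over a bounded set, $p(\cV)=\cM$, and every solution starting in $\cV$ satisfies
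\begin{equation}\label{eq:pseudo}
 |p(u(t+sT))-\Phi^s p(u(t))|<\varepsilon,\qquad 1\le s\le2,\quad t\in\{0\}\cup[T,\infty).
\end{equation}
In particular, $\cO$ can be chosen so that no solution starting in $\cV$ has a limit in $L^1_{\rm loc}$ as $t\to\infty$.
\end{theorem}

\begin{remark}[The obstacles]
In Theorem~\ref{thm:main} we remove from the ball a small cavity, joined to the outside by a narrow channel. The cavity contains finitely many small bodies, attached to its wall by thin tubes. For fixed $b$ and $r_0$, the modified region shrinks to a point as $\mu\to0$. In Theorem~\ref{thm:all} the bodies lie outside the ball. The obstacles are smooth but intricate, and they depend on $X$. We make no claim about convex obstacles or about $n=2$.
\end{remark}

\begin{remark}[Local convergence]
The solutions in (iii) satisfy the far-field condition at all times. Their limits $u_p$ may carry outgoing waves that reach infinity, so we do not assert the far-field condition for $u_p$. For the same reason \eqref{eq:attraction} is local in space.
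\end{remark}

\subsection{Notation}
From now on $\mu=1$. This is achieved by replacing $u$ with $\ell\mu^{-1}u(\ell^2t/\mu,\ell x)$, and the length $\ell$ remains free. We write
\[
 \cC_a\xi=(a\cdot\nabla)\xi+(\xi\cdot\nabla)a
 =(a\cdot\nabla)\xi-a\dv\xi+\textstyle\sum_i\partial_i(\xi_ia).
\]
The last expression is meaningful for any bounded $a$, and it gives
\begin{equation}\label{eq:form}
 \Bigl|\int\cC_a\xi\cdot\varphi\Bigr|\le C\int|a|\bigl(|\nabla\xi||\varphi|+|\xi||\nabla\varphi|\bigr),\qquad\varphi\in H_0^1.
\end{equation}
Functions are extended by zero outside their domains. We fix a smooth positive weight $m$ on $\R^n$, equal to $e^{-r}$ for $r\ge r_0$, and put $H=L^2(\R^n,m\dd x;\R^n)$. The concentric open balls $D\subset D'$ have radii $1$ and $2$. For $y\in\R^N$ we write $y^2=(y_1^2,\dots,y_N^2)$. Finally, $U$ is a closed tubular neighborhood of $\cM$, and $\pi$ is the nearest-point projection onto $\cM$, which is smooth near $U$.

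\subsection{Main ideas and organization}
Section~\ref{sec:prelim} reduces $X$ to a system $\dot y=\sA y-y^2$. In Section~\ref{sec:forced} this system is obtained as the slow motion of the damped and forced equation
\begin{equation}\label{eq:forced}
 u_t+(u\cdot\nabla)u=\Delta u-V(u-g)\quad\text{in }D,\qquad u|_{\partial D}=0,
\end{equation}
where $V>0$ is a constant and $g=g(x)$. We need a steady state with many neutral modes, which a gradient flow cannot provide. We use rapidly oscillating rotational flows. Their three-wave interactions add an arbitrary trace-free matrix potential to the linearized operator. This resembles the anisotropic kinetic alpha effect~\cite{FSS}, but the effective term here has order zero. The passage through quadratic systems, and the use of one component to couple localized modes of another, follow ideas of Vakulenko~\cite{V97,V21}.

Section~\ref{sec:obstacle} removes the force. A cloud of small bodies produces the damping $V$, as in the classical theory of perforated domains~\cite{MK,RT,CM}. If the bodies are slightly asymmetric, the condition $u=v_-\nu$ also produces $g$. Section~\ref{sec:outer} controls the flow outside the ball. The theorems are proved in Section~\ref{sec:proof}, where the invariant manifold is found by a cone argument of the kind used in~\cite{HPS}.

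\section{Bounded solutions and quadratic systems}\label{sec:prelim}

For a bounded field $a(t,x)$, let $S_a(t)$ be the solution operator, from time $0$ to time $t$, of $\xi_t=\Delta\xi-\cC_a\xi$ in $\Omega$ with zero boundary values.

\begin{lemma}[Bounded solutions and their differences]\label{lem:global}
Let $K\ge|v_-|$. Each measurable $u_0$ with $|u_0|\le K$ generates a unique solution $u(t)=S(t)u_0$ of the equation and the boundary condition which is continuous in $H$, is smooth up to the boundary for $t>0$, and satisfies $|u|\le K$. For $t\ge t_0>0$ its derivatives are bounded in terms of $K$, $t_0$ and $\Omega$. If $u_0\in\mathcal D$, the far-field condition holds for all $t$. Two such solutions satisfy
\begin{equation}\label{eq:difference}
 u(t)-u'(t)=S_a(t)(u_0-u_0'),\qquad a=\tfrac12(u+u').
\end{equation}
If $|a|\le K$, then $\xi(t)=S_a(t)\xi_0$ obeys
\begin{equation}\label{eq:energy}
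 \sup_{t\le t_1}\|\xi(t)\|_H^2+\int_0^{t_1}\|\nabla\xi\|_H^2\dd t\le C\|\xi_0\|_H^2,
\end{equation}
where $C$ depends on $K$, $t_1$ and $m$, but not on the obstacle.
\end{lemma}
\begin{proof}
For smooth compatible data, existence is classical~\cite[Chapter~VII]{LSU}, and $|u|\le K$ because $|u|$ is a subsolution of $\partial_t+u\cdot\nabla-\Delta$. The bounds for $t\ge t_0$ follow from local $L^p$ and Schauder estimates. Subtracting the equations gives \eqref{eq:difference}. Testing with $m\xi$ and using \eqref{eq:form} gives \eqref{eq:energy}. These facts yield uniqueness and, by approximation, existence for measurable data. Finally, let $u_0\in\mathcal D$ and translate $u$ along points tending to infinity. Every limit solves the equation in $\R^n$ with constant data, and hence is constant. This is the far-field condition.
\end{proof}

The same statements hold for \eqref{eq:forced} when $|g|\le K$. We write $\hat S(t)$ for its semiflow, and $\hat S_a(t)$ for the solution operator of $\xi_t=\Delta\xi-V\xi-\cC_a\xi$ in $D$ with zero boundary values.

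\begin{lemma}[Reduction to a quadratic system]\label{lem:ode}
For each $\eta>0$ there are $N>d$, a matrix $\sA\in\R^{N\times N}$, a number $\eta'>0$, and smooth coordinates $(\sx,\sz)\in\R^d\times\R^{N-d}$ on a convex open subset of $\R^N$, with the following property. The set
\[
 \cN=\{\sx\in U,\ |\sz|_\infty\le\tfrac1{10}\}
\]
is compact. Let $\beta$ be a quadratic map with $|\beta(y)-y^2|\le\eta'|y|^2$. Then the flow $\Phi_\beta^s$ of $\dot y=\sA y-\beta(y)$ is defined on $\cN$ for $0\le s\le2$. For $1\le s\le2$ it has the form
\[
 (\sx,\sz)\longmapsto(\Phi^s\pi\sx,\,0)+E^s(\sx,\sz),\qquad
 \sup|E^s|+\operatorname{Lip}E^s\le\eta,
\]
in the norm $|\sx|+|\sz|_\infty$.
\end{lemma}
\begin{proof}
By continuous dependence it suffices to treat $\beta(y)=y^2$, with $\eta/2$ in place of $\eta$. On $\cN$, Lipschitz constants are bounded by a multiple of the $C^1$ norm that depends only on $U$.

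Consider first $X_\Lambda(\sx)=X(\pi\sx)+\Lambda(\pi\sx-\sx)$ near $U$. Put $p=\pi\sx$ and $\sx^\perp=\sx-p$. Since $D\pi(\sx)\sx^\perp=0$, we have
\[
 \dot p=X(p)+O(|\sx^\perp|),\qquad \dot\sx^\perp=-\Lambda\sx^\perp+O(|\sx^\perp|),
\]
with smooth remainders independent of $\Lambda$. Apply Gronwall's inequality to these equations and to their linearization. As $\Lambda\to\infty$, the flow of $X_\Lambda$ tends to $\Phi^s\circ\pi$ in $C^1(U)$, uniformly for $1\le s\le2$. Fix a large $\Lambda$.

Let $U\subset B_R$. The functions $\sqrt{1+l\cdot\sx}$ with $|l|\le1/(2R)$ span a dense subspace of $C^1(\overline B_R)$. Indeed, their derivatives in $l$ at $l=0$ are nonzero multiples of all the monomials; this is the argument of~\cite{LLPS}. Hence there are $l_0=0,l_1,\dots,l_J$ and $c_0,\dots,c_J\in\R^d$ such that, with $\sigma_j=\sqrt{1+l_j\cdot\sx}$, the field $F=-\sx^2+\sum c_j\sigma_j$ is as close to $X_\Lambda$ in $C^1$ near $U$ as we wish. Consider
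\[
 \dot\sx=-\sx^2+\sum_jc_j\alpha_j,\qquad
 \tau\dot\alpha_j=\alpha_0+l_j\cdot\sx-\alpha_j^2\quad(0\le j\le J).
\]
In the variable $y=(\sx,\alpha/\tau)$ this system has the form $\dot y=\sA y-y^2$. On $\{|\sx|<R\}$ put $\sz_j=\alpha_j-\sigma_j(\sx)$. Then
\[
 \dot\sx=F(\sx)+\sum_jc_j\sz_j,\qquad
 \tau\dot\sz_j=\sz_0-2\sigma_j\sz_j-\sz_j^2-\tau\nabla\sigma_j\cdot\dot\sx .
\]
For $|\sz|_\infty\le1/10$ we have $2\sigma_j-2|\sz_j|>6/5$. The $\sz$-equation and its linearization are therefore diagonally dominant. It follows that $\sz(s)$ and its derivatives with respect to the initial point are $O(e^{-s/(10\tau)}+\tau)$. As $\tau\to0$, the $\sx$-component thus tends in $C^1$ to the flow of $F$, and the $\sz$-component tends to zero in $C^1$ for $s\ge1$. Fix a small $\tau$.
\end{proof}

\section{Degenerate steady states of the forced equation}\label{sec:forced}

Fix $N$ and $\eta'>0$. In this section $D$ is centered at the origin. Let $\cL_P$ be real operators on vector fields in $D$, indexed by the matrices $P\in\R^{N\times N}$ with $|P|\le\kappa$. We call the family \emph{good} if, for some $\gamma>0$ and all $P$, the following hold.
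\begin{enumerate}
\item[(G1)] $\cL_P$ has no spectrum in $\Sigma=\{\operatorname{Re}z\ge-2\gamma,\ |z|\ge\gamma\}$, and the spectral projection $\Pi_P$ for the disc $|z|<\gamma$ has rank $N$.
\item[(G2)] The range of $\Pi_P$ has a real basis $\Psi=(\Psi_1,\dots,\Psi_N)$, continuous in $P$, in which $\cL_P$ has a matrix $\sA(P)$ with $|\sA(P)-P|<\kappa/2$.
\item[(G3)] Write $\Psi y=\sum y_k\Psi_k$, and define the coordinate map $\Psi^*$ by $\Pi_P=\Psi\Psi^*$. Then $\beta_P(y)=\Psi^*[(\Psi y\cdot\nabla)\Psi y]$ satisfies $|\beta_P(y)-y^2|<\eta'$ for $|y|=1$.
\end{enumerate}
All Laplacians below carry the Dirichlet condition.

\begin{lemma}[A good family of matrix potentials]\label{lem:matrix}
There are $V,\kappa>0$ and smooth matrix fields $M_P$ on $\overline D$, affine in $P$, such that $\tr(M_P+VI)=0$ and the family $\Delta+M_P$ is good.
\end{lemma}
\begin{proof}
\emph{Step 1: a model operator.} Take congruent balls $D_1,\dots,D_N$ with disjoint closures in $D$ and centers on the $x_1$-axis. Let $\psi_k>0$ be the $L^2$-normalized ground state of $D_k$, and let $\lambda$ be the common eigenvalue. Choose smooth functions $\rho_k^0$ and $f_k$, supported in the ball concentric with $D_k$ of half the radius, such that $f_k$ is even in $x_2$ and
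\[
 \int\psi_k^2\,\partial_2\rho_k^0=-2,\qquad\int f_k=1.
\]
Put $\rho_k=\rho_k^0+(-\Delta)^{-1}f_k$, where the inverse is taken on $D$. The second term is even in $x_2$, so
\begin{equation}\label{eq:rho}
 \int\psi_k^2\,\partial_2\rho_l=-2\delta_{kl}.
\end{equation}
The functions $\rho_1,\dots,\rho_N$ are linearly independent on each $D_k$. Indeed, a combination $\sum c_l\rho_l$ that vanishes on $D_k$ is harmonic outside the half-size balls, and therefore vanishes outside them. Its flux through $\partial D_l$ is $-c_l$, so $c_l=0$. We can thus choose $M_{12}^P\in C_c^\infty(\bigcup D_k)$, linear in $P$, with $\int M_{12}^P\psi_k\rho_l=P_{kl}$. Set $M_{21}=-\Delta\rho_k/\psi_k$ on $D_k$ and $M_{21}=0$ elsewhere. On $L^2(\bigcup D_k)\times L^2(D)$ define
\[
 \cL_P^\infty(\xi_1,\xi_2)=\bigl((\Delta+\lambda)\xi_1+M_{12}^P\xi_2,\ \Delta\xi_2+M_{21}\xi_1\bigr).
\]
We regard $(\xi_1,\xi_2)$ as the vector field $(\xi_1,\xi_2,0,\dots,0)$.

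For $P=0$ the operator is triangular. Zero is a semisimple eigenvalue with eigenvectors $\Psi_k=(\psi_k,\rho_k)$ and dual functionals $\xi\mapsto\int\psi_k\xi_1$. The rest of the spectrum is less than $-3\gamma$ for some $\gamma>0$. By \eqref{eq:rho}, with $\rho=\sum y_l\rho_l$,
\[
 \beta_0(y)_k=\int\psi_k\bigl(y_k^2\psi_k\partial_1\psi_k+y_k\rho\,\partial_2\psi_k\bigr)
 =-\frac{y_k}2\int\psi_k^2\,\partial_2\rho=y_k^2.
\]
In the basis $\Pi_P\Psi_k$, first-order perturbation theory~\cite{Kato} gives $\sA(P)=P+O(|P|^2)$. Hence $\cL_P^\infty$ is good for small $\kappa$.

\emph{Step 2: confinement by a potential.} Let $\varpi\in C^\infty(\overline D)$ be nonnegative and vanish exactly on $\bigcup\overline D_k$. On $L^2(D)^2$ consider
\[
 \cL_P^\Lambda=\Delta+M',\qquad
 M'=\begin{pmatrix}\lambda-\Lambda\varpi&M_{12}^P\\ M_{21}&0\end{pmatrix}.
\]
By monotone convergence of forms and Rellich's theorem, $(-\Delta+\Lambda\varpi)^{-1}$ converges in norm, as $\Lambda\to\infty$, to the inverse Dirichlet Laplacian of $\bigcup D_k$. The other terms are bounded. So the resolvents of $\cL_P^\Lambda$ converge in norm to those of $\cL_P^\infty$, extended by zero, uniformly in $P$ and locally uniformly on $\Sigma$. The numerical ranges lie in a fixed half-strip $\{\operatorname{Re}z\le C,\ |\operatorname{Im}z|\le C\}$. Therefore (G1) holds for large $\Lambda$, and both $\Pi_P^\Lambda$ and $\cL_P^\Lambda\Pi_P^\Lambda$ converge in norm. Projecting the basis of Step~1 with $\Pi_P^\Lambda$ gives (G2).

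The new basis vectors are bounded in $H_0^1$ by the energy identity. They are also bounded in $L^\infty$. Indeed, they are images under $e^{\cL_P^\Lambda}$ of vectors bounded in $L^2$, and Kato's inequality gives $|e^{\cL_P^\Lambda}\xi|\le Ce^{\Delta}|\xi|$ with $C$ independent of $\Lambda$. Consequently $(\Psi y\cdot\nabla)\Psi y$ converges weakly in $L^2$, while the dual basis converges strongly. This remains true along any convergent sequence of parameters $P$, so (G3) holds for large $\Lambda$.

\emph{Step 3: the trace.} Fix such a $\Lambda$. Choose $V>0$ so large that $c=(nV+\tr M')/(n-2)\ge0$, and set $M_P=\operatorname{diag}(M',-cI_{n-2})$. The added components are decoupled. Their spectrum is bounded above by the top eigenvalue of $\Delta$ on $D$, which is less than $-3\gamma$.
\end{proof}

In the next lemma, a trigonometric polynomial is a finite sum of exponentials $e^{il\cdot\theta}$ with $l\in\R^n$. Its constant term is denoted by $\langle\cdot\rangle$, and $G$ is the inverse of $\Delta_\theta$ on polynomials of mean zero. Operators act on matrices column by column. For a real divergence-free polynomial $W$ of mean zero, put
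\begin{equation}\label{eq:cell}
 \Xi_1=G\,\cC_WI,\qquad\Xi_2=G\,\cC_W\Xi_1,\qquad\mathsf M(W)=-\langle\cC_W\Xi_2\rangle .
\end{equation}

\begin{lemma}[Three-wave interaction]\label{lem:cell}
The objects in \eqref{eq:cell} are well defined. If $n\ge3$, there is an affine map $E\mapsto W^E$, from trace-free matrices to such polynomials with a fixed finite set of frequencies, for which $\mathsf M(W^E)=E$.
\end{lemma}
\begin{proof}
For any polynomial field $\zeta$ we have $\langle\cC_W\zeta\rangle=-\langle W\dv\zeta\rangle$. For $\xi\in\R^n$, the field $\Xi_1\xi=G\partial_\xi W$ is divergence-free. Hence $\cC_W\Xi_1$ has mean zero, and $\Xi_2$ is defined. If $\dv\zeta=0$, then $\dv\cC_W\zeta=2\sum\partial_iW_j\,\partial_j\zeta_i$. Therefore
\begin{equation}\label{eq:cubic}
 \mathsf M(W)\xi=\langle W\dv(\Xi_2\xi)\rangle
 =2\Bigl\langle GW\sum_{i,j}\partial_iW_j\,\partial_jG\partial_\xi W_i\Bigr\rangle .
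\end{equation}
Take
\[
 W=(\sin\theta_2,\ \sin\theta_1,\ -4c\sin\theta_1\cos\theta_2,\ 0,\dots,0).
\]
The sum in \eqref{eq:cubic} equals $\xi_1\sin\theta_1\cos\theta_2+\xi_2\cos\theta_1\sin\theta_2$, and $GW_3=2c\sin\theta_1\cos\theta_2$. Thus $\mathsf M(W)\xi=c\,\xi_1e_3$. Orthogonal changes of variables give every map $\xi\mapsto c(\xi\cdot e)e'$ with orthonormal $e,e'$. Finitely many of these maps form a basis of the trace-free matrices.

Expand $E$ in this basis, and let $W_\alpha$ be the polynomial that produces the $\alpha$th term. Put
\[
 W^E(\theta)=\sum_\alpha10^{\alpha/3}W_\alpha(10^\alpha\theta).
\]
By \eqref{eq:cubic}, the dilation does not change $\mathsf M(W_\alpha)$. The frequencies of the $\alpha$th summand have length $10^\alpha$ or $\sqrt2\,10^\alpha$, and lie in a square lattice of spacing $10^\alpha$. Suppose that three frequencies add up to zero, and let $\alpha$ be the largest index involved. At least two of them have index $\alpha$. Their sum is a nonzero lattice vector, so the third has index $\alpha$ as well. There are therefore no mixed terms in \eqref{eq:cubic}, and $\mathsf M(W^E)=E$.
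\end{proof}

\begin{lemma}[A good family of linearized Burgers operators]\label{lem:osc}
There are fields $w_P\in C_c^\infty(D;\R^n)$, affine in $P$, such that the family $\cL_P=\Delta-V-\cC_{w_P}$ is good.
\end{lemma}
\begin{proof}
Let $p=2n$, and define the complex interpolation spaces
\[
 E_0=[W^{-1,p},L^p]_{3/5},\qquad E_1=[W_0^{1,p},W^{2,p}\cap W_0^{1,p}]_{3/5}
\]
on $D$. Then $E_1\subset H^{8/5,p}\subset C^1(\overline D)$, and $\Delta$ is sectorial on $E_0$ with domain $E_1$. We use two bounds:
\begin{equation}\label{eq:mult}
 \|f\zeta\|_{E_0}\le C\|f\|_\infty^{3/5}\|f\|_{C^1}^{2/5}\|\zeta\|_{E_0},\qquad
 \|e^{ikl\cdot x}\zeta\|_{E_0}\le C_lk^{-2/5}\|\zeta\|_{H^{2/5,p}}\quad(l\ne0).
\end{equation}
Both follow by interpolation. For the second, multiplication by $e^{ikl\cdot x}$ has norm one on $L^p$, and norm $O(1/k)$ from $W^{1,p}$ to $W^{-1,p}$.

Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, and put $W(x,\theta)=\chi(x)W^{M_P(x)+VI}(\theta)$. Let $\Xi_1,\Xi_2$ be given by \eqref{eq:cell} for each fixed $x$, and set
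\[
 w_P(x)=k^{1/3}W(x,kx),\qquad
 \Theta(x)=I+k^{-2/3}\Xi_1(x,kx)+k^{-4/3}\Xi_2(x,kx).
\]
The product rule gives
\[
 (\Delta-\cC_{w_P})(\Theta\zeta)=\Theta\Delta\zeta
 +\sum_i\bigl(2\partial_i\Theta-(w_P)_i\Theta\bigr)\partial_i\zeta
 +\bigl[(\Delta-\cC_{w_P})\Theta\bigr]\zeta .
\]
Call a term \emph{oscillatory} if it is a finite sum of smooth functions of $x$ times $e^{ikl\cdot x}$ with $l\ne0$. The coefficient of $\partial_i\zeta$ is $k^{1/3}$ times an oscillatory term, plus $O(k^{-1/3})$. In the last bracket, the terms of orders $k^{4/3}$ and $k^{2/3}$ cancel by \eqref{eq:cell}. The term of order $k^{1/3}$ is linear in $W$, hence oscillatory. The term of order one is $-\cC_W\Xi_2$, with derivatives taken in $\theta$. It equals $\chi^3(M_P+VI)$ plus an oscillatory term. The remainder is $O(k^{-1/3})$.

By \eqref{eq:mult}, the oscillatory terms have norm $O(k^{1/3-2/5})$ from $E_1$ to $E_0$. Also $\|\Theta-I\|_\infty=O(k^{-2/3})$ and $\|\Theta\|_{C^1}=O(k^{1/3})$, so $\Theta^{\pm1}\to I$ in norm on $E_0$. Consequently, as $k\to\infty$,
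\[
 \Theta^{-1}\cL_P\Theta\longrightarrow\Delta-V+\chi^3(M_P+VI)
\]
in the operator norm from $E_1$ to $E_0$, uniformly in $P$. Similarly,
\[
 (\Theta\zeta\cdot\nabla)(\Theta\zeta')=(\zeta\cdot\nabla)\zeta'
 +k^{1/3}\bigl[(\zeta\cdot\nabla_\theta)\Xi_1\bigr]\zeta'
 +O(k^{-1/3})\|\zeta\|_{C^1}\|\zeta'\|_{C^1}.
\]
Hence $\Theta^{-1}[(\Theta\zeta\cdot\nabla)(\Theta\zeta')]\to(\zeta\cdot\nabla)\zeta'$ in the norm of bilinear maps $E_1\times E_1\to E_0$.

When $\chi\to1$ in $L^p$, the limit operator tends to $\Delta+M_P$ in the same operator norm. The resolvent of $\Delta+M_P$ is bounded from $E_0$ to $E_1$, uniformly on $\Sigma$ and in $P$. Choose $\chi$ close to $1$ and then $k$ large. A Neumann series shows that the resolvent and the spectral projection of $\Theta^{-1}\cL_P\Theta$ are close to those of $\Delta+M_P$ as maps from $E_0$ to $E_1$. Thus (G1)--(G3) hold for the conjugated operator and the conjugated bilinear map. Multiplying the basis by $\Theta$ gives the assertion. By elliptic regularity, the spectrum and the eigenspaces do not depend on the function space.
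\end{proof}

Now let $N,\sA,\eta',\cN$ come from Lemma~\ref{lem:ode}. The field $w_P$ is a steady state of \eqref{eq:forced} for
\[
 g_P=w_P+V^{-1}\bigl((w_P\cdot\nabla)w_P-\Delta w_P\bigr),
\]
and $\cL_P$ is the linearization at $w_P$. If $\delta|\sA|\le\kappa/2$, the map $P\mapsto P-\sA(P)+\delta\sA$ sends the parameter ball into itself. Brouwer's theorem gives $P_\delta$ with
\[
 \sA(P_\delta)=\delta\sA.
\]
We let $\delta\to0$ along a sequence for which $P_\delta$ converges to some $P_*$, and put $\beta=\beta_{P_*}$. The symbols $w,g,\cL,\Pi,\Psi$ will refer to $P_\delta$. Set
\begin{equation}\label{eq:coords}
 T=1/\delta,\qquad y(u)=\delta^{-1}\Psi^*\bigl((u-w)|_D\bigr),\qquad
 \zeta(u)=\delta^{-1}(u-w)-\Psi y(u).
\end{equation}
For $y,y'\in\cN$, let $J^s_{y,y'}$ be the fundamental matrix of $\dot e=\sA e-D\beta(\bar y)e$, where $\bar y$ is the mean of the orbits through $y$ and $y'$. Since $\beta$ is quadratic,
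\begin{equation}\label{eq:secant}
 J^s_{y,y'}(y-y')=\Phi_\beta^sy-\Phi_\beta^sy',\qquad J^s_{y,y}=D\Phi_\beta^s(y).
\end{equation}

\begin{lemma}[Slow motion]\label{lem:slow}
Fix $K\ge\max_P(\|g_P\|_\infty,\|w_P\|_\infty)$. Consider fields $u_0,u_0'$ on $D$ that satisfy
\begin{equation}\label{eq:inner}
 |u|\le K,\qquad y(u)\in\cN,\qquad\|\zeta(u)\|_{L^2(D)}\le1.
\end{equation}
Let $u,u'$ be the corresponding solutions of \eqref{eq:forced}, and put $a=(u+u')/2$. As $\delta\to0$, uniformly in the data and in $1\le s\le2$,
\begin{gather*}
 |y(u(sT))-\Phi_\beta^sy(u_0)|+\|\zeta(u(sT))\|_{L^2(D)}\to0,\\
 \|\hat S_a(sT)-\Psi J^s_{y(u_0),y(u_0')}\Psi^*\|_{L^2\to L^2}\to0.
\end{gather*}
\end{lemma}
\begin{proof}
The constants below are independent of $\delta$, because $P_\delta$ lies in a compact set. Put $\xi=(u-w)/\delta$. It is bounded in $L^2$ for $0\le t\le1$, by \eqref{eq:difference} and \eqref{eq:energy}. Since $u$ is bounded, $u-w\to0$ in $L^{n+2}((0,1)\times D)$, and the same holds for $u'$. The energy space embeds in $L^{2+4/n}((0,1)\times D)$. Hence \eqref{eq:form} and H\"older's inequality give
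\[
 \|\hat S_a(1)-e^{\cL}\|_{L^2\to L^2}\le C\|a-w\|_{L^{n+2}((0,1)\times D)}\to0.
\]
For $t\ge1/2$ the drift $a$ is uniformly smooth, so $\hat S_a(1)$ is bounded from $L^2$ to $E=W_0^{1,2n}(D)$. The same statements hold with $w$ in place of $u'$. Since $\Psi^*e^{\cL}=e^{\delta\sA}\Psi^*$, we conclude that $\|\xi(1)\|_E\le C$ and $y(u(1))=y(u_0)+o(1)$.

For $t\ge1$ we have $\xi_t=\cL\xi-\delta(\xi\cdot\nabla)\xi$. The product is bounded from $E\times E$ to $L^{2n}$. By (G1), $e^{t\cL}(I-\Pi)$ is $O(e^{-\gamma t})$ on $E$, and $O(t^{-1/2}e^{-\gamma t})$ from $L^{2n}$ to $E$. As long as $y$ stays in a fixed bounded set, Duhamel's formula and a continuity argument therefore give
\[
 \|\zeta\|_E\le C(e^{-\gamma t}+\delta),\qquad
 \dot y=\delta\bigl(\sA y-\beta_{P_\delta}(y)\bigr)+O(\delta e^{-\gamma t}+\delta^2).
\]
Gronwall's inequality on $[1,2/\delta]$ shows that $y(u(t))-\Phi_\beta^{\delta t}y(u_0)\to0$ uniformly. In particular $y$ does stay bounded, and the first assertion follows.

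Now let $\xi_*=\hat S_a(t)\xi_0$ with $\|\xi_0\|_2\le1$. It solves $\partial_t\xi_*=\cL\xi_*-\delta\,\cC_{(\xi+\xi')/2}\xi_*$. At $t=1$ it is bounded in $E$, and $e=\Psi^*\xi_*$ equals $\Psi^*\xi_0+o(1)$. The same estimates give $\|(I-\Pi)\xi_*\|_E\le C(e^{-\gamma t}+\delta)$ and
\[
 \dot e=\delta\bigl(\sA e-D\beta(\bar y(\delta t))e\bigr)+O(\delta e^{-\gamma t})+o(\delta).
\]
Gronwall's inequality proves the second assertion.
\end{proof}

\section{Replacing the force by an obstacle}\label{sec:obstacle}

Let $Q$ be a smooth body with equilibrium potential $e_Q$. Thus $e_Q$ is harmonic outside $Q$, equals $1$ on $\partial Q$, and vanishes at infinity. Define
\[
 \operatorname{cap}Q=\int_{\partial Q}|\nabla e_Q|,\qquad
 \bar\nu(Q)=\frac1{\operatorname{cap}Q}\int_{\partial Q}|\nabla e_Q|\,\nu .
\]

\begin{lemma}[Bodies with nonzero mean normal]\label{lem:egg}
There are $\nu_0\in(0,1)$ and a compact family of smooth bodies of unit capacity, each diffeomorphic to a ball, on which $\bar\nu$ takes every value of length at most $\nu_0$.
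\end{lemma}
\begin{proof}
Let $Q_s=\{r\le1+s(Y_2+Y_3)\}$, where $Y_2=\omega_1\omega_2$ and $Y_3=\omega_1\omega_2\omega_3$ are spherical harmonics. To first order in $s$, the potential is $r^{2-n}+s(n-2)\sum_jr^{2-n-j}Y_j$. Hence, on $\partial Q_s$,
\[
 |\nabla e_{Q_s}|=(n-2)(1+f),\qquad f=s(Y_2+2Y_3)+O(s^2).
\]
For every body we have $\int\nu=0$. We also have $\int|\nabla e_Q|^2\nu=0$, because the tensor $\nabla e_Q\otimes\nabla e_Q-\frac12|\nabla e_Q|^2I$ is divergence-free and $O(r^{2-2n})$. Therefore
\[
 \int_{\partial Q_s}(1+f)\nu=-\frac12\int_{\partial Q_s}f^2\nu
 =-2s^2\int_{\mathbb S^{n-1}}Y_2Y_3\,\omega+O(s^3).
\]
The third component of the last integral is positive. Thus $\bar\nu(Q_s)\ne0$ for small $s\ne0$, while $\bar\nu(Q_0)=0$. The claim follows by continuity, rotation and dilation.
\end{proof}

Let $V>0$ and $v_-\ne0$, and let $g\in C_c^\infty(D;\R^n)$ satisfy $|g|\le\nu_0|v_-|$. Denote by $\mathcal RF$ the solution of $(-\Delta+V)\varphi=F$ in $H_0^1(D)$, and put $h=\mathcal R(Vg)$. Given sets $\cK_j$, put $G_j=D'\setminus\cK_j$. Let $\mathcal R_jF$ solve $-\Delta\varphi=F$ in $H_0^1(G_j)$. Let $h_j$ be the bounded harmonic field in $G_j$ that equals $v_-\nu$ on $\partial\cK_j\cap D'$ and vanishes on the rest of $\partial G_j$.

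\begin{lemma}[Clouds of small bodies]\label{lem:cloud}
There are finite disjoint unions $\cK_j\subset D'$ of smooth bodies, each diffeomorphic to a ball, such that
\begin{equation}\label{eq:cloud}
 |\cK_j|\to0,\qquad h_j\to h,\qquad \mathcal R_jF\to\mathcal RF\quad\text{in }L^2(D')
\end{equation}
for every $F\in L^2(D')$. This remains true if the bodies are joined to $\partial D'$ by sufficiently thin tubes along disjoint smooth arcs.
\end{lemma}
\begin{proof}
The operators $\mathcal R_j$ are uniformly bounded. By a diagonal argument, it suffices to approximate $h$ and finitely many functions $\mathcal RF$ with smooth $F$. We treat both cases together, with $(\iota,F)=(1,0)$ for $h$ and $\iota=0$ for $\mathcal RF$.

Let $V_\Lambda=V$ in $D$ and $V_\Lambda=\Lambda$ in $D'\setminus D$. Let $\varphi\in C^1(\overline{D'})$ solve
\[
 -\Delta\varphi=F+V_\Lambda(\iota g-\varphi)\quad\text{in }D',\qquad\varphi|_{\partial D'}=0.
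\]
As $\Lambda\to\infty$, $\varphi$ tends to $\mathcal R(F+\iota Vg)$ in $L^2$. Fix a large $\Lambda$.

Let $x_i$ be the points of $l\mathbb Z^n\cap D'$ at distance at least $l$ from $\partial D'$. At $x_i$ place a dilate $Q_i$ of a body from Lemma~\ref{lem:egg}, with
\[
 \operatorname{cap}Q_i=l^nV_\Lambda(x_i),\qquad v_-\bar\nu(Q_i)=g(x_i).
\]
The bodies have size of order $\varrho=l^{n/(n-2)}\ll l$. Let $\varphi_i$ be harmonic outside $Q_i$, vanish at infinity, and equal $\iota v_-\nu-\varphi(x_i)$ on $\partial Q_i$. By Green's identity, its monopole is the integral of these boundary values against $|\nabla e_{Q_i}|$. With $\Gamma$ the fundamental solution of $-\Delta$, this gives
\[
 \varphi_i(x)=l^nV_\Lambda(x_i)(\iota g-\varphi)(x_i)\,\Gamma(x-x_i)
 +O\bigl(\varrho^{n-1}|x-x_i|^{1-n}\bigr).
\]
For $x\in\overline{D'}$, sum over all $i$ except the index $i(x)$ of the nearest point. The errors add up to $O(\varrho^{n-1}l^{-n})=O(\varrho)$. The main terms form a Riemann sum, which converges uniformly to $\Gamma*(V_\Lambda(\iota g-\varphi))$ as $l\to0$. Hence
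\[
 \tilde\varphi:=\varphi-\Gamma*\bigl(V_\Lambda(\iota g-\varphi)\bigr)+\sum_i\varphi_i
 =\varphi+\varphi_{i(x)}+o(1)
\]
uniformly outside the bodies. There $-\Delta\tilde\varphi=F$. The boundary values of $\tilde\varphi$ are $\iota v_-\nu+o(1)$ on the bodies and $o(1)$ on $\partial D'$. By the maximum principle, the exact solution in the perforated ball is $\tilde\varphi+o(1)$. Since $\varphi_{i(x)}$ is bounded and tends to zero in measure, the exact solution tends to $\varphi$ in $L^2$.

Finally, fix the bodies and add the tubes. The old and new solutions differ by a bounded harmonic function whose boundary values vanish outside a small neighborhood of the arcs. The difference is bounded by a constant times the equilibrium potential of that neighborhood. Arcs have zero capacity when $n\ge3$, so this potential tends to zero almost everywhere as the tubes shrink.
\end{proof}

In the next lemma nothing is assumed about the obstacle outside $D'$.

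\begin{lemma}[Convergence of solutions and linearized flows]\label{lem:limit}
Let $\cO_j$ be obstacles such that the sets $\cK_j=\cO_j\cap D'$ satisfy \eqref{eq:cloud}. Let $u_j,u_j'$ be solutions outside $\cO_j$, bounded by $K\ge|v_-|$. Let $\hat u_j,\hat u_j'$ solve \eqref{eq:forced} with the same initial values in $D$. Put
\[
 \xi_j=S_{(u_j+u_j')/2}(t)\xi_j^0,\qquad
 \hat\xi_j=\hat S_{(\hat u_j+\hat u_j')/2}(t)(\xi_j^0|_D),\qquad\|\xi_j^0\|_H\le1.
\]
Then $u_j-\hat u_j\to0$ and $\xi_j-\hat\xi_j\to0$ in $C([t_0,t_1];L^2_{\rm loc}(D'))$ for all $0<t_0<t_1$.
\end{lemma}
\begin{proof}
We may pass to subsequences, and we assume that all initial data converge weakly in $L^2(D')$. Below, $\chi\in C_c^\infty(D')$ is any cutoff equal to one near $\overline D$.

\emph{Step 1: bounds.} The field $v_j=u_j-h_j$ vanishes on $\partial\cK_j\cap D'$ and satisfies
\begin{equation}\label{eq:vj}
 \partial_tv_j-\Delta v_j+\cC_{a_j}v_j=-(h_j\cdot\nabla)h_j,\qquad a_j=\tfrac12(u_j+h_j).
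\end{equation}
Since $h_j$ is harmonic and $|h_j|\le K$, Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
 \|\varphi\nabla h_j\|_{L^2(G_j)}\le2K\|\nabla\varphi\|_2,\qquad\varphi\in H_0^1(G_j).
\end{equation}
The right side of \eqref{eq:vj} is thus bounded in $H^{-1}(G_j)$. Testing with $\chi^2v_j$ and using \eqref{eq:form} shows that $\chi v_j$ is bounded in $L^2(0,t_1;H_0^1(G_j))$.

\emph{Step 2: compactness.} Let $A_j=-\Delta$ on $G_j$, with the Dirichlet condition. By Step~1 and the divergence form of $\cC_a$,
\[
 (\partial_t+A_j)(\chi v_j)=F_j'+A_j^{1/2}F_j'',
\]
where $F_j'$ is bounded in $L^2_tL^2_x$ and $F_j''$ is bounded in $L^\infty_tL^2_x$. By Duhamel's formula, $A_j^{1/4}(\chi v_j)$ is bounded and equicontinuous in $L^2$ on $[t_0,t_1]$. Interpolation gives $\|\varphi\|_{H^{1/2}(\R^n)}\le C\|A_j^{1/4}\varphi\|_2$, with $C$ independent of $j$. So, along a subsequence, $\chi v_j\to\chi v$ for every $\chi$. The convergence is strong in $C([t_0,t_1];L^2)$ and in $L^2_tL^2_x$, and weak in $L^2_tH^1_x$. If $F$ is supported outside $\overline D$, then
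\[
 \Bigl|\int\chi v_j\cdot F\Bigr|\le\|\nabla(\chi v_j)\|_2\Bigl(\int F\cdot\mathcal R_jF\Bigr)^{1/2},
\]
and the last factor tends to zero. Hence $v$ vanishes outside $D$, and $v\in L^2(0,t_1;H_0^1(D))$.

\emph{Step 3: the limit equation.} Let $F$ be smooth, $\varphi_j=\mathcal R_jF$ and $\varphi=\mathcal RF$. The $\varphi_j$ are uniformly bounded, and converge to $\varphi$ strongly in $L^2$ and weakly in $H^1$. Test \eqref{eq:vj} with $\vartheta(t)\chi\varphi_j$, where $\vartheta$ is smooth and $\vartheta(t_1)=0$. The main diffusion term is
\[
 \int\nabla(\chi v_j):\nabla\varphi_j=\int\chi v_j\cdot F
 \longrightarrow\int_Dv\cdot F=\int_D(\nabla v:\nabla\varphi+Vv\cdot\varphi).
\]
The terms containing derivatives of $\chi$ tend to zero, because $v_j$ and $\varphi_j$ tend to zero in $L^2$ on their supports. The drifts $a_j$ are bounded and converge in measure. Each term of $\cC_{a_j}v_j$ therefore pairs a weakly convergent gradient with a strongly convergent factor. For the source, put $\psi_j=\chi\varphi_j$ and use
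\[
 \sum_i(\psi_j)_i\nabla(h_j)_i=\nabla(\psi_j\cdot h_j)-\sum_i(h_j)_i\nabla(\psi_j)_i .
\]
By \eqref{eq:cacc}, $\psi_j\cdot h_j$ is bounded in $H_0^1(G_j)$. Hence this expression converges weakly in $L^2$ to $\sum\varphi_i\nabla h_i$. It is paired with $h_j$, which converges strongly.

The functions $\mathcal RF$ are dense in $H_0^1(D)$, and $(-\Delta+V)h=Vg$. Thus $v+h$ is a bounded weak solution of \eqref{eq:forced}, and its initial value is the weak limit of the data. Step~2, applied in the fixed domain $D$, shows that $\hat u_j$ has a limit with the same properties. The two limits agree by the energy estimate. This proves the assertion for $u_j$, and likewise for $u_j'$.

The drifts in the equations for $\xi_j$ and $\hat\xi_j$ are now known to converge in measure to the same limit. These equations have the form \eqref{eq:vj} without a source, and \eqref{eq:energy} replaces Step~1. Steps~2 and~3 apply without change.
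\end{proof}

\section{Control of the outer region}\label{sec:outer}

In this section $r_0\ge3n$, $v_-=\phi_+(r_0)$, $K=v_-+1$, and $b\ge b_n$, where $b_n>3n$ is a large constant depending only on $n$. Fix a point $x_0$ with $|x_0|=r_0$, and center $D$ and $D'$ at $(1-3/r_0)x_0$. Let $\chi_0\in C_c^\infty(B_1(x_0))$ be nonnegative and equal to one near $x_0$. For $r\ge r_0$ define
\[
 \cB_j=\tfrac12(1-r^{-1})+\varrho_jZ,\qquad Z=\chi_0|x-x_0|^{-1/2},\qquad\varrho_j\downarrow0.
\]

We construct $\cO_j$ from $\overline B_{r_0}$ as follows. Remove $D'$ and a thin radial channel from $\partial D'$ to $x_0$. Add the bodies of Lemma~\ref{lem:cloud}, and join each to the wall of the cavity by one thin tube. Then smooth the corners. Removing the cavity and the channel does not change the diffeomorphism type, and each attachment is a boundary connected sum with a ball. So $\cO_j$ is diffeomorphic to a closed ball. It coincides with $\overline B_{r_0}$ outside $B_6(x_0)$. We take the channel so thin that its volume tends to zero, and that $\cO_j$ agrees with the ball near every point of the sphere at which $\cB_j\le2K$.

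\begin{lemma}[An invariant barrier]\label{lem:barrier}
For large $j$, the conditions
\begin{equation}\label{eq:outer}
 |u|\le K,\qquad|u-w_+|\le\cB_j\quad\text{for }r>r_0
\end{equation}
are preserved by the flow outside $\cO_j$.
\end{lemma}
\begin{proof}
The symmetric matrix $\nabla w_+$ has eigenvalues $\phi_+'$ and $\phi_+/r$. By \eqref{eq:phi} and Kato's inequality, $\rho=|u-w_+|$ satisfies
\[
 \rho_t+u\cdot\nabla\rho-\Delta\rho\le c_nr^{-2}\rho,\qquad c_n=2(n-2).
\]
Since $\rho\le2K$, we need only consider the region $\{r>r_0,\ \cB_j<2K\}$. There
\begin{multline*}
 w_+\cdot\nabla\cB_j-\Delta\cB_j-\cB_j|\nabla\cB_j|-c_nr^{-2}\cB_j\\
 \ge\frac{b-3n}{2r^2}+\varrho_j\bigl(-\Delta Z-3K|\nabla Z|-(c_n+1)Z\bigr).
\end{multline*}
The last bracket is positive near $x_0$, where $-\Delta Z=\frac12(n-\frac52)|x-x_0|^{-5/2}$. Elsewhere it is bounded and compactly supported. The right side is therefore nonnegative for large $j$. Using $|u-w_+|=\rho$, we obtain
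\[
 (\partial_t+u\cdot\nabla-\Delta)(\rho-\cB_j)\le\bigl(c_nr^{-2}+|\nabla\cB_j|\bigr)(\rho-\cB_j).
\]
The coefficients and $\rho-\cB_j$ are bounded in the region. On its boundary either $\rho=0$ or $\cB_j=2K$. The maximum principle for bounded subsolutions gives $\rho\le\cB_j$.
\end{proof}

\begin{lemma}[Decay outside the cloud]\label{lem:decay}
Let $u_j,u_j',\xi_j,\hat\xi_j$ be as in Lemma~\ref{lem:limit}, with initial data satisfying \eqref{eq:outer}. Then, for $T>0$,
\[
 \limsup_{j\to\infty}\sup_{T\le t\le2T}\|\xi_j(t)-\hat\xi_j(t)\|_H\le e^{-T}.
\]
\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ be smooth, vanish near $\overline D$, and equal one outside a compact subset of $D'$. Put $m_1=\chi^2m$. Extend $w_+$ smoothly to $\R^n$, and write $(u_j+u_j')/2=w_++e$. Testing the equation of $\xi_j$ with $m_1\xi_j$ and using \eqref{eq:form} gives
\begin{gather*}
 \frac12\frac{\mathrm d}{\mathrm dt}\int m_1|\xi_j|^2
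 \le\int\bigl(f|\xi_j|^2-m_1\,\xi_j\cdot(\xi_j\cdot\nabla)w_+\bigr),\\
 f=\tfrac12\Delta m_1+\tfrac12\dv(m_1w_+)+C(n)\bigl(|e|^2m_1+|e||\nabla m_1|\bigr).
\end{gather*}
Let $F_j$ be the union of $\overline B_{r_0}\setminus(\cO_j\cup D)$ and $\{r>r_0,\ \cB_j>1\}$. At the points of $\{r>r_0\}\setminus F_j$ we have $m_1=e^{-r}$, and $|e|\le1$ by Lemma~\ref{lem:barrier}. Since $r\ge3n$, \eqref{eq:phi} also gives
\[
 \Delta m_1\le m_1,\qquad\dv(m_1w_+)\le-\tfrac b2m_1,\qquad\nabla w_+\ge-I.
\]
If $b_n$ is large, the integrand is at most $-m_1|\xi_j|^2$ at these points. It vanishes on $D$, and its coefficients are bounded on $F_j$. Hence
\[
 \int m_1|\xi_j(t)|^2\le e^{-2t}+C\int_0^{2T}\!\!\int_{F_j}|\xi_j|^2,\qquad t\le2T.
\]
By \eqref{eq:energy}, $\xi_j$ is bounded in $L^{2+4/n}((0,2T)\times B_{r_0+1})$. It tends to zero in measure on $(0,2T)\times(D'\setminus D)$ by Lemma~\ref{lem:limit}, and $|F_j\setminus D'|\to0$. The double integral therefore tends to zero. Finally, $\chi\hat\xi_j=0$, and Lemma~\ref{lem:limit} applies on the support of $1-\chi$.
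\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: choice of the parameters.} Take $\eta>0$ small in terms of $\cM$, $X$ and $\varepsilon$. Lemma~\ref{lem:ode} provides $N,\sA,\eta',\cN$, and Lemma~\ref{lem:osc} provides $V$ and the fields $w_P,g_P$. Put
\[
 b_*=\max\bigl\{b_n,\ \varepsilon^{-1},\ \nu_0^{-1}\max_P\|g_P\|_\infty,\ 1+\max_P\|w_P\|_\infty\bigr\},
 \qquad R_*=3nb_*.
\]
Rescale with $\ell=b_*\mu/b$. In the new variables $\mu=1$, $b=b_*$, $r_0\ge3n$ and $v_->b_*$, so Sections~\ref{sec:obstacle} and~\ref{sec:outer} apply. The ball $B^*$ is centered at $x_0$ and has radius $3n$. We next take $\delta$ small, and finally $j$ large. Write $\cO=\cO_j$ and $T=1/\delta$.

Let $\cU$ be the set of fields on $\Omega$ that satisfy \eqref{eq:inner} and \eqref{eq:outer}. It is closed and bounded in $H$. On $\cU$ we use the coordinates $(\sx,\sz)$ of $y(u)$, together with $\zeta(u)\in H$ from \eqref{eq:coords}. The sequences of data in Lemmas~\ref{lem:limit} and~\ref{lem:decay} are arbitrary, so their conclusions are uniform over the data. Combine them with Lemma~\ref{lem:slow}. For $u,u'\in\cU$ and $1\le s\le2$, writing $u_s=S(sT)u$, we obtain
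\begin{gather}
 |y(u_s)-\Phi_\beta^sy(u)|+\|\zeta(u_s)\|_{L^2(D)}=o(1),\label{eq:C0}\\
 \|S_a(sT)\xi-\Psi J^s_{y(u),y(u')}\Psi^*(\xi|_D)\|_H=o(1)\|\xi\|_H.\label{eq:C1}
\end{gather}
Here $a$ is the mean of the two solutions, and $o(1)$ can be made as small as we wish by the choice of $\delta$ and $j$.

By \eqref{eq:C0} and Lemmas~\ref{lem:ode} and~\ref{lem:barrier}, $S(t)\cU\subset\cU$ for $T\le t\le2T$, and hence for all $t\ge T$. Put
\[
 p=\pi\sx\in\cM,\qquad q=(\sx-\pi\sx,\ \sz,\ \zeta),
\]
and give $q$ the sum of the three norms. We denote by $[\,\cdot\,]$ the difference between the values at $u$ and at $u'$. The distance $\mathsf d=|[p]|+\|[q]\|$ is equivalent to the distance of $H$ on $\cU$. Apply \eqref{eq:C1} to $\xi=(u-u')/\delta$, and use \eqref{eq:difference}, \eqref{eq:secant}, \eqref{eq:C0} and Lemma~\ref{lem:ode}. With $p_s=p(u_s)$ and $q_s=q(u_s)$, this gives
\begin{equation}\label{eq:key}
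 |p_s-\Phi^sp|\le\eta_1,\qquad
 |[p_s-\Phi^sp]|+\|[q_s]\|\le\eta_1\mathsf d,\qquad1\le s\le2.
\end{equation}
Here $\eta_1=C_0\eta$, and $C_0$ depends only on $\cM$ and $X$. Taking $u=u'$ in \eqref{eq:C1} gives the infinitesimal form of the second inequality, valid for every solution of the linearized equation in $H$.

\emph{Step 2: an open set of data.} Let $y_p\in\cN$ have coordinates $(p,0)$. Choose $u^*\in\mathcal D$ with $|u^*|\le v_-$ and $u^*=w_+$ for $r\ge r_0$. Let $\chi\in C_c(D\cap\Omega)$ satisfy $0\le\chi\le1$ and equal one on most of $D\cap\Omega$. Set
\[
 u^p=(1-\chi)u^*+\chi(w+\delta\Psi y_p).
\]
Recall that $|\cK_j|\to0$. For large $j$ and suitable $\chi$, the field $u^p$ is as close to $w+\delta\Psi y_p$ in $L^2(D)$ as we wish. Also $|u^p|\le v_-<K$ and $\cB_j\ge1/4$. Hence a neighborhood $\cV$ of $\{u^p:p\in\cM\}$ in $\mathcal D$ is contained in $\cU$, and the continuous map $p\mapsto p(u^p)$ is close to the identity. By \eqref{eq:key} and induction, each map
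\begin{equation}\label{eq:degree}
 p\longmapsto p(S(kT)u^p),\qquad k=0,1,2,\dots,
\end{equation}
is homotopic to the identity of $\cM$. It is therefore onto.

\emph{Step 3: the invariant manifold.} Let $L\ge2$ be a Lipschitz constant of $\Phi^s$ for $|s|\le2$, and assume $\eta_1<1/(4L)$. Say that a pair of points of $\cU$ is \emph{in the cone} if $\|[q]\|<|[p]|$. For $s=1$, \eqref{eq:key} has two consequences.
\begin{enumerate}
\item[(A)] If a pair is in the cone, then $|[p_1]|\ge|[p]|/(2L)>\|[q_1]\|$. In particular its image is in the cone.
\item[(B)] If the image of a pair is not in the cone, then its distance is at most $2\eta_1\mathsf d$.
\end{enumerate}
Thus, if the $k$th image of a pair is not in the cone, neither is any earlier one, and the distance has contracted by the factor $2\eta_1$ at each step. The same holds for solutions of the linearized equation.

Let $\cA$ be the set of points of $\cU$ that have an infinite backward orbit in $\cU$ under $S(T)$. By Lemma~\ref{lem:global} and the decay of $m$, the set $S(T)\cU$ is relatively compact in $H$. A diagonal argument then shows that $\cA$ is compact. Together with \eqref{eq:degree}, it also shows that $p(\cA)=\cM$. Two distinct points of $\cA$ are in the cone, since otherwise their distance would be at most $C(2\eta_1)^k$ for all $k$. Hence $p:\cA\to\cM$ is a bi-Lipschitz bijection. Let $\cI$ be its inverse.

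Since $S(t)\cU\subset\cU$ for $t\ge T$, the set $\cA$ is invariant under every $S(t)$. The map $S(T)$ is onto $\cA$, and injective on $\cA$ by (A). Therefore
\[
 \tilde\Phi^s=p\circ S(sT)\circ\cI
\]
extends to a continuous flow on $\cM$. This gives (ii). The bound in (i) follows from $\cB_j\le1/2\le\varepsilon b_*$ outside $B_1(x_0)$.

\emph{Step 4: attraction.} Let $u\in\cU$. For each $k$ choose $p^k\in\cM$ with $\tilde\Phi^kp^k=p(S(kT)u)$. The $k$th image of the pair $(u,\cI(p^k))$ is not in the cone. Hence any limit point $\mathcal P(u)$ of the sequence $p^k$ satisfies
\begin{equation}\label{eq:phase}
 \mathsf d\bigl(S(iT)u,\ \cI(\tilde\Phi^i\mathcal P(u))\bigr)\le C(2\eta_1)^i,\qquad i\ge0.
\end{equation}
By (A), two orbits in $\cA$ cannot approach each other faster than $(2L)^{-i}$. So \eqref{eq:phase} determines $\mathcal P(u)$, and $\mathcal P$ is continuous. For large $k$, the map $p\mapsto\tilde\Phi^k\mathcal P(u^p)$ is close to the map \eqref{eq:degree}, and hence is onto. Thus $\mathcal P(\cV)=\cM$. Since $2\eta_1<1/e$, local parabolic estimates for \eqref{eq:difference} turn \eqref{eq:phase} into \eqref{eq:attraction}.

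\emph{Step 5: smoothness.} Fix $p\in\cM$. Let $\mathcal T_p$ be the vector space of solutions $\xi$ of the linearized equation along $u_p$, defined for all times, for which $\|\xi(-kT)\|_H=O((2L)^k)$. Let $\dot p(\xi)\in T_p\cM$ be the derivative of the coordinate $p$ in the direction $\xi(0)$. If $\dot p(\xi)=0$, then $\xi(0)$ is not in the cone. By (A) and (B),
\[
 \|\xi(-iT)\|_H\le C(2\eta_1)^{k-i}(2L)^k\to0\qquad(k\to\infty).
\]
So $\dot p$ is injective on $\mathcal T_p$.

Now let $p^k\ne\bar p^k$ tend to $p$, with $(p^k-\bar p^k)/|p^k-\bar p^k|\to e$. The quotients
\[
 (u_{p^k}-u_{\bar p^k})/|p^k-\bar p^k|
\]
satisfy the growth bound uniformly, by (A). They solve linear equations whose coefficients converge locally smoothly. Hence a subsequence converges, weakly in $H$ and locally smoothly, to an element $\xi\in\mathcal T_p$ with $\dot p(\xi)=e$. It follows that $\dot p:\mathcal T_p\to T_p\cM$ is an isomorphism and that the whole sequence converges. Thus $\cI$ is strictly differentiable at every point as a map into $C(\overline\Omega\cap\overline B_R)$, and so it is $C^1$. It is an embedding because $p\circ\cI$ is the identity. This proves (i).

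The same compactness argument shows that $D\tilde\Phi^s(p)$ is continuous in $(s,p)$. By \eqref{eq:key} and the cone property,
\begin{equation}\label{eq:flows}
 \|\tilde\Phi^s-\Phi^s\|_{C^1(\cM;\R^d)}\le C\eta,\qquad1\le s\le2.
\end{equation}

\emph{Step 6: the generator.} We use a classical averaging device; compare~\cite{Hart}. Define
\[
 \bar J(p)=\int_1^2\Phi^{-s}\tilde\Phi^sp\dd s\in\R^d,\qquad J=\pi\circ\bar J.
\]
By \eqref{eq:flows}, $J$ is a diffeomorphism of $\cM$ within $O(\eta)$ of the identity in $C^1$. Since $\bar J(\tilde\Phi^tp)=\int_{1+t}^{2+t}\Phi^{t-s}\tilde\Phi^sp\dd s$, we have
\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\bar J(\tilde\Phi^tp)
 =\Phi^{-2}\tilde\Phi^2p-\Phi^{-1}\tilde\Phi^1p+\int_1^2X(\Phi^{-s}\tilde\Phi^sp)\dd s .
\]
The right side is $C^1$ in $p$, and is within $O(\eta)$ of $X(p)$ in $C^1$. So $J\tilde\Phi^sJ^{-1}$ is the flow of a $C^1$ vector field $\tilde X$ with $\|\tilde X-X\|_{C^1}\le C\eta$, where $C$ depends only on $\cM$ and $X$. Choose $\eta$ so that $C\eta<\varepsilon$. Replace $\tilde\Phi^s$, $\cI$ and $\mathcal P$ by $J\tilde\Phi^sJ^{-1}$, $\cI\circ J^{-1}$ and $J\circ\mathcal P$, and undo the scaling.
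\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), let $\cM$ be a circle and $X=\partial_\vartheta$. For (b), take $X=\sin(k\vartheta)\partial_\vartheta$. Every $C^1$-close field has $k$ sinks, and the preimages of their basins under $\mathcal P$ are open and nonempty. For (c), let $X$ be the suspension of a hyperbolic automorphism of the two-torus. Every $C^1$-close field is Anosov and orbit equivalent to $X$~\cite[Chapter~18]{KH}. Its flow is therefore transitive, has positive entropy, and has infinitely many periodic orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose $\eta$, the quadratic system and $b_*$ as in Step~1 above. Rescale so that $\mu=1$ and $|v_-|=b_*$, and put $K=\max\{|v_-|,|v_+|\}+1$. Place $D'$ at distance one from the rescaled ball. Let $\cO_j$ be the union of that ball, the bodies of Lemma~\ref{lem:cloud}, and one thin tube joining each body to the ball, with the corners smoothed. Then $\cO_j$ is diffeomorphic to a closed ball, and the added volume tends to zero.

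Define $\cU$ by \eqref{eq:inner} alone. Estimate \eqref{eq:C0} uses only Lemmas~\ref{lem:slow} and~\ref{lem:limit}, so it holds for small $\delta$ and large $j$. Hence $S(t)\cU\subset\cU$ for $t\ge T$, and the first inequality in \eqref{eq:key} holds. This is \eqref{eq:pseudo}. The set $\cV$ is constructed as in Step~2, with any $u^*\in\mathcal D$ bounded by $K-1$.

For the last assertion, let $\cM$ be the unit circle, $X=\partial_\vartheta$ and $\varepsilon<1/2$. If $u(t)$ had a limit in $L^1_{\rm loc}$, then $p(u(t))$ would tend to a point $p_\infty$ with $|p_\infty-\Phi^1p_\infty|\le\varepsilon$. This is impossible, since $|p_\infty-\Phi^1p_\infty|=2\sin\frac12$.
\end{proof}

\end{document}
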